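\documentclass[10pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sech}{\operatorname{sech}}

\title{Bounded orbits of the no-slip ball in convex cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ball rolling inside a vertical cylinder does not fall, whatever the shape of the cross-section. For a ball that bounces with no-slip collisions, the corresponding statement has been known only for the circular cylinder. We treat smooth cross-sections of positive curvature and show that: (i) for an open dense set of them, a continuous hypersurface of initial conditions gives orbits that remain at bounded height forever and whose bounces shrink to zero; (ii) these orbits all revolve in the same sense, and every other orbit that stays near rolling falls; (iii) mirror symmetric cylinders have bounded orbits arbitrarily near rolling in both senses; (iv) in every cylinder, the motion converges as the bounces become short to the solution of an explicit differential equation, which is the rolling equation if there is no transversal slip and otherwise has an explicit downward acceleration.
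\end{abstract}

\section{Introduction and main results}

A ball that rolls against the inner wall of a vertical cylinder moves up and down within a bounded range of heights. This holds for arbitrary cross-sections \cite{BMK}. The bouncing counterpart of rolling is the no-slip collision law of \cite{Garwin,BG,CF}, and it is natural to ask whether a ball that skips along the wall under this law can also stay up.

We know of two papers on this question. Chumley, Cook, Cox and Feres \cite{CCCF} prove boundedness between parallel walls, and in the circular cylinder under a condition on the initial spin that they call \emph{transversal rolling impact}. They observe numerically that the ball accelerates downward when that condition fails. Their arguments depend on the transversal motion being explicitly solvable. Cox, Feres and Hu \cite{CFH} note that no analytical study of general cylinders under gravity is available, and explore them through a smooth model. Both papers also ask for a derivation of the rolling equations as a limit of short bounces, and \cite{CFH} asks for the equations of the apparently dissipative limit seen without rolling impact. Here we take up these questions for smooth cross-sections of positive curvature.

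Our starting point is the argument by which Cox, Feres and Zhang \cite{CFZ} obtain stability in planar no-slip wedges and polygons. Their return map rotates a circle and acts affinely on a transverse fiber. Invariance of the billiard measure then forces the multiplier on the fiber to be a coboundary, and this controls all iterates at once. We apply the same idea along the boundary of a convex table, where the rotation is the revolution of the ball around the cylinder and the fiber is its slip.

Section \ref{background} recalls the splitting of the velocity into transversal and longitudinal parts from \cite{CCCF}. We observe that a single reflection of $\mathbb R^3$ governs both parts. This gives an exact identity for their inner product, which is our means of detecting falling orbits. Section \ref{grazing} describes grazing orbits in the coordinates of Lazutkin \cite{L} and obtains the limit of short bounces (Theorem \ref{limit}).

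For infinite times the limit equation is not enough, because the size of the bounces need not be conserved. In Section \ref{formal} we attach to the cross-section a formal \emph{drift series} that measures this effect, and we call the cross-section \emph{chiral} if the series is not zero. For standard billiards such a drift is excluded by area preservation. Section \ref{generic} shows that for no-slip billiards it appears at the eighth order, and that chirality holds on an open dense set (Theorem \ref{order8}).

The coboundary argument is in Section \ref{measure}, and the main result, Theorem \ref{main}, is in Section \ref{bounded}. In a chiral cylinder there is a distinguished sense of revolution. In that sense, for each point of the wall and each small normal speed, exactly one value of the slip gives an orbit that stays near rolling and does not fall. In the opposite sense there is none. The bounded orbits converge to the wall, which Lazutkin's caustics forbid for standard billiards in the same tables.

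Section \ref{balanced} concerns the remaining, nowhere dense, set of cross-sections. For those with an axis of symmetry, ellipses included, we find orbits near rolling that are bounded for all time. For the others we prove less: boundedness for times longer than any power of the inverse bounce size. We make no claim about orbits after they leave a neighborhood of rolling.

Two standard tools are used along the way. The formal series are built by the parameterization method \cite{CFL} (see \cite{CuF} for parabolic tori), and the bounded orbits are found by a shooting argument of Wa\.zewski type \cite{W}.

\section{Background on no-slip collisions}\label{background}

The ball has unit mass, radius $R$ and moment of inertia $(\gamma R)^2$, with $\gamma>0$. For a homogeneous ball $\gamma^2=2/5$. We write
$$\gamma=\tan(\beta/2),\qquad S=\sin(\beta/2),\qquad C=\cos(\beta/2),$$
so that $0<S<1$. The center moves in $\B\times\mathbb R$, where $\B$ is an \emph{oval}: a compact convex planar domain with $C^\infty$ boundary of positive curvature. The boundary is parametrized by the direction $\alpha$ of its counterclockwise unit tangent $\tau$. Its radius of curvature is $\rho(\alpha)$ and its inward unit normal is $\nu$. Ovals are given the $C^\infty$ topology on $\rho$. The upward unit vector is $e=\tau\times\nu$, the height is $z$, and gravity is $-ge$ with $g>0$.

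Let $V$ be the velocity of the center and $\Omega$ the angular velocity multiplied by $\gamma R$. The kinetic energy is $\frac12(|V|^2+|\Omega|^2)$, and the contact point has velocity $V+\gamma^{-1}\nu\times\Omega$. The \emph{no-slip collision map} is the identity on the pairs $(V,\Omega)$ for which this velocity vanishes, and minus the identity on their orthogonal complement. It therefore reverses the three components
\begin{equation}\label{reversed}
V\cdot\nu,\qquad S\,V\cdot\tau+C\,\Omega\cdot e,\qquad S\,V\cdot e-C\,\Omega\cdot\tau .
\end{equation}
With a bar denoting horizontal projection, define the \emph{transversal} and \emph{longitudinal} velocities, and two unit vectors, by
$$v=\overline V-(\Omega\cdot e)e,\qquad w=(V\cdot e)e-\overline\Omega,\qquad u_1=C\tau+Se,\qquad u_2=S\tau-Ce.$$
The quantities in (\ref{reversed}) are $v\cdot\nu$, $v\cdot u_2$ and $w\cdot u_1$. In free flight $v$ is constant and $\dot w=-ge$. Let $v_n,w_n$ be the values just after the $n$th collision, $t_n$ the duration of the next flight, and $s_n=v_n\cdot e$. These remarks give the following proposition.

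\begin{proposition}\label{basic}
Let $\mathcal R_n$ be the reflection in the plane $u_1^\perp$ at the $n$th collision. Then
$$v_{n+1}=-\mathcal R_{n+1}v_n,\qquad w_{n+1}=\mathcal R_{n+1}(w_n-gt_ne).$$
The quantities $|v|$ and $\frac12|w|^2+gz$ are constant, and
\begin{equation}\label{helicity}
v_{n+1}\cdot w_{n+1}+v_n\cdot w_n=g\,s_nt_n .
\end{equation}
\end{proposition}

In particular, the height is bounded exactly when $w$ is. The horizontal position and $v$ evolve on their own, as a planar no-slip billiard in $\B$. We rescale time so that $|v|=1$, which only changes $g$. Write the velocity after a collision as
$$v=r\,u_1+b\,\nu+\sigma\,u_2,\qquad r^2+b^2+\sigma^2=1,\qquad b>0.$$
Before the collision it was $ru_1-b\nu-\sigma u_2$. We call $\sigma$ the \emph{slip}; transversal rolling impact means $\sigma=0$. The tangential velocity and the value of $v\cdot e$, after ($+$) and before ($-$) the collision, are
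\begin{equation}\label{as}
a^\pm=Cr\pm S\sigma,\qquad s^\pm=Sr\mp C\sigma .
\end{equation}
As a first use of (\ref{helicity}) we confirm the numerical observation of \cite{CCCF}.

\begin{corollary}
In a circular cylinder, if $\sigma\neq0$ then $z(t)\le -c\,t^2$ for some $c>0$ and all large $t$.
\end{corollary}
\begin{proof}
Here $b$ and $r$ are constant and $\sigma$ alternates in sign. So $s_n$ alternates between two distinct values, and $t_n=2\rho b/(1-s_n^2)$. As $s\mapsto s/(1-s^2)$ is injective on $(-1,1)$, identity (\ref{helicity}) shows that $|v_n\cdot w_n|$ grows linearly.
\end{proof}

\section{Grazing orbits and the limit of short bounces}\label{grazing}

We say that a collision is \emph{$\epsilon$-close to rolling} if $b<\epsilon$ and $|\sigma|<\epsilon$. The ball then revolves counterclockwise if $r>0$ and clockwise if $r<0$. A clockwise orbit is the mirror image of a counterclockwise orbit in the oval $\B^*$ with radius of curvature $\rho(-\alpha)$, so we assume from now on that $r>0$.

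Let $T$ be the transversal billiard map in the coordinates $(\alpha,b,\sigma)$. Values at the next collision carry a tilde. In formulas for maps, $O(f)$ stands for $f$ times a smooth function. We need two general properties. First, $T$ preserves the canonical billiard measure \cite{CFZ}, which is
$$\rho\, b\, r^{-1}\,d\alpha\,db\,d\sigma .$$
Second, reflecting an orbit and reversing time exchanges the signs $\pm$ in (\ref{as}). Hence the map $T^*$ of $\B^*$ satisfies
\begin{equation}\label{reverse}
T^*\mathcal G=\mathcal G\,T^{-1},\qquad \mathcal G(\alpha,b,\sigma)=(-\alpha,b,-\sigma).
\end{equation}

Suppose $a^\pm>0$, and let $\phi^\pm=\arctan(b/a^\pm)$ be the angles that the outgoing and incoming chords make with the boundary. The outgoing chord has direction $\psi=\alpha+\phi^+=\tilde\alpha-\tilde\phi^-$, and
\begin{equation}\label{chord}
\int_\alpha^{\tilde\alpha}\rho(\xi)\sin(\xi-\psi)\,d\xi=0 .
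\end{equation}
Divide by $(\phi^+)^2$ and apply the implicit function theorem to the ratio $\tilde\phi^-/\phi^+$. This shows that $\tilde\phi^-$ is smooth up to $\phi^+=0$, with
$$\tilde\phi^-=\phi^+-\tfrac23(\rho_\alpha/\rho)(\phi^+)^2+O\big((\phi^+)^3\big).$$
The flight preserves $v$, so $\tilde b=|\overline v|\sin\tilde\phi^-$ and $\tilde\sigma=-\sigma-S|\overline v|(\cos\tilde\phi^--\cos\phi^+)$. The turning angle and the flight time are
\begin{equation}\label{theta}
\theta:=\tilde\alpha-\alpha=\frac{2b}{a^+}+O(b^2),\qquad t=\frac{2\rho b}{(a^+)^2}+O(b^2).
\end{equation}
Define Lazutkin coordinates $\hat x\in\mathbb R/2\pi\mathbb Z$ and $\hat y$ by
$$\lambda^{1/3}=\frac1{2\pi}\oint\rho^{1/3}d\alpha,\qquad A_0=(\lambda/\rho)^{1/3},\qquad \hat x=\int_0^\alpha\frac{d\alpha}{A_0},\qquad \hat y=\frac{2b}{CA_0}.$$
The invariant measure becomes a constant multiple of $\hat y\,r^{-1}d\hat x\,d\hat y\,d\sigma$, and the above expansions give
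\begin{equation}\label{laz}
T(\hat x,\hat y,\sigma)=\Big(\hat x+\frac{C}{a^+}\hat y+O(\hat y^2),\ \ \hat y+O(\hat y^3),\ \ -\sigma+O(\hat y^3)\Big).
\end{equation}

We describe $w$ by $p=w\cdot u_1$ and $Z=w\cdot\nu+i\,w\cdot u_2$. The $\alpha$-derivatives of $u_1,\nu,u_2$ are $C\nu$, $-Cu_1-Su_2$, $S\nu$, and $e=Su_1-Cu_2$. Therefore
\begin{equation}\label{long}
\begin{aligned}
\tilde p&=-\big(p+C\theta\operatorname{Re}Z-gSt\big)+O(b^2),\\
\tilde Z&=Z+\theta\,(iSZ-Cp)+igCt+O(b^2),
\end{aligned}
\end{equation}
where the remainders are affine in $w$.

\begin{theorem}\label{limit}
Fix $\alpha_0$, $w_0$ and $\sigma_0$. Put $r_0=\sqrt{1-\sigma_0^2}$ and $d=\gamma\sigma_0/r_0$, and assume $|d|<1$. As $b_0\to0$, over any fixed number of revolutions, $(-1)^np_n$, $Z_n$ and the time of the $n$th collision differ by $O(b_0)$ from the values at $\alpha_n$ of the solution $(\hat p,Z,t)$, with the same initial data, of
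$$\frac{d\hat p}{d\alpha}=-Cd\operatorname{Re}Z+\frac{g\rho}{r_0}\frac{2\gamma d}{1-d^2},\qquad
\frac{dZ}{d\alpha}=iSZ+Cd\,\hat p+\frac{ig\rho}{r_0}\frac{1+d^2}{1-d^2},\qquad
\frac{dt}{d\alpha}=\frac{\rho}{Cr_0}\frac{1+d^2}{1-d^2}.$$
The limiting height is a constant minus $(\hat p^2+|Z|^2)/2g$. For $d=0$ it is the height of a rolling ball, and it is bounded. For $d\ne0$ it equals $-\frac12g_dt^2+O(t)$, where
$$g_d=g\,\frac{d^2}{S^2+C^2d^2}\Big(C^2+\frac{2S^2}{1+d^2}\Big)^2 .$$
\end{theorem}
\begin{proof}
By (\ref{laz}), during $O(1/b_0)$ collisions we have $b_n\asymp b_0$ and $(-1)^n\sigma_n=\sigma_0+O(b_0^2)$. Consider an even step and the following odd step, with total turning angle $\Delta$. By (\ref{as}) and (\ref{theta}), up to $O(b_0^2)$,
$$\theta=\frac{\Delta}{2}(1\mp d),\qquad t=\frac{\rho\Delta}{2Cr_0}\,\frac{1\mp d}{1\pm d},$$
with the upper sign for the even step. Inserting this in (\ref{long}), the two steps together are an Euler step of size $\Delta$ for the stated system, with local error $O(b_0^2)$. Convergence follows from Gronwall's inequality.

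A rolling ball has $p=0$, and $\dot w+ge$ is parallel to $u_1$. This is the stated system for $d=0$, $\hat p=0$; for $d=0$ any other constant value of $\hat p$ has no effect on $Z$ or on the changes of height. In general, the linear part of the system is a rotation with frequency $\sqrt{S^2+C^2d^2}\in(0,1)$. The forcing is $2\pi$-periodic, so the component orthogonal to the axis of this rotation is bounded. The component along the axis is $(S\hat p+Cd\operatorname{Im}Z)/\sqrt{S^2+C^2d^2}$, and
$$\frac{d}{dt}\big(S\hat p+Cd\operatorname{Im}Z\big)=g\,d\,\Big(C^2+\frac{2S^2}{1+d^2}\Big).\qedhere$$
\end{proof}

The energy that appears to be dissipated is $\hat p^2/2$. It is stored in the component $p$, which changes sign at each bounce.

\section{The drift series}\label{formal}

The circle $\hat y=\sigma=0$ consists of fixed points of $T$. We look for a formal invariant surface through it.

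\begin{proposition}\label{K}
There are unique formal series
$$K(x,y)=\Big(x+\sum_{j\ge1}X_jy^j,\ \ y+\sum_{j\ge2}Y_jy^j,\ \ \sum_{j\ge3}\Sigma_jy^j\Big),\qquad \delta(y)=\sum_{j\ge3}\delta_jy^j,$$
where $X_j,Y_j,\Sigma_j$ are smooth periodic functions of $x$ and each $X_j$ has mean zero, such that in Lazutkin coordinates
$$T\circ K=K\circ F,\qquad F(x,y)=(x+y,\ y+\delta(y)).$$
Each $\delta_j$ depends continuously on $\B$. If $\delta^*$ is the series of $\B^*$, then $y+\delta^*(y)$ is the compositional inverse of $y+\delta(y)$.
\end{proposition}
\begin{proof}
Suppose that the components of $T\circ K-K\circ F$ begin with $y^{j+1}E_1$, $y^{j+2}E_2$ and $y^{j+1}E_3$. By (\ref{laz}) this holds for $j=1$, with $E_3=0$, if $K=(x,y,0)$ and $\delta=0$. Adding the terms with $X_j$, $Y_{j+1}$, $\Sigma_{j+1}$ and $\delta_{j+2}$ changes the three coefficients to
$$E_1+Y_{j+1}-\partial_xX_j,\qquad E_2-\partial_xY_{j+1}-\delta_{j+2},\qquad E_3-2\Sigma_{j+1}.$$
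The second vanishes for a unique $\delta_{j+2}$ and for $Y_{j+1}$ unique up to a constant. The first then determines that constant and $X_j$, and the third determines $\Sigma_{j+1}$. This proves existence, uniqueness and continuity.

Let $f(y)=y+\delta(y)$ and $K^*(x,y)=\mathcal GK(-x,f(y))$. This series has the required form, and (\ref{reverse}) gives $T^*K^*(x,y)=K^*(x+y,f^{-1}(y))$. The last claim follows from uniqueness.
\end{proof}

\begin{definition}
We call $\delta$ the \emph{drift series} of $\B$. The oval is \emph{balanced} if $\delta=0$, and \emph{chiral of order $k$} if $\delta=-cy^k+O(y^{k+1})$ with $c\neq0$. The \emph{inward sense} of a chiral oval is counterclockwise if $c>0$ and clockwise if $c<0$.
\end{definition}

Passing to $\B^*$ changes the sign of $c$. In particular, an oval with an axis of symmetry is balanced.

\section{Chiral ovals are generic}\label{generic}

\begin{theorem}\label{order8}
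Let $f=d(\rho^{-2/3})/d\alpha$. Then $\delta_j=0$ for $j<8$, and
$$\delta_8=\frac{13\,S^2\lambda^2}{89600\,\pi}\,\mathcal X(\B),\qquad \mathcal X(\B)=\oint\big(f\,f_\alpha^2-\kappa f^3\big)\,d\alpha,$$
where the constant $\kappa$ depends only on $\gamma$. The ovals that are chiral of order $8$ form an open dense set.
\end{theorem}

\begin{proof}
All functions of the state are evaluated on $K$, so they are formal series in $y$ with coefficients depending on $x$. Let $q=\rho\,\partial_x\alpha$, so that $dl=q\,dx$ is arc length. We argue by induction, assuming $\delta=O(y^m)$ with $3\le m\le8$.

\emph{Step 1: an integral for the drift.} Set
$$\mathcal A(y)=\oint q\cos\phi^+dx,\qquad \mathcal D(y)=\oint q\,(\cos\phi^+-\cos\phi^-)\,dx .$$
The differential of the chord length is $\cos\tilde\phi^-d\tilde l-\cos\phi^+dl$. Integrating it around a circle $y=\text{const}$ gives $\mathcal A(y)=\mathcal A(y+\delta)-\mathcal D(y+\delta)$. Since $\phi^+=yA_0/2+O(y^2)$, we have $\mathcal A(y)=|\partial\B|-\pi\lambda y^2/4+O(y^3)$. Hence
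\begin{equation}\label{Ddelta}
\mathcal D(y)=-\tfrac{\pi}{2}\lambda\,\delta_my^{m+1}+O(y^{m+2}).
\end{equation}

\emph{Step 2: the invariance equations.} Let $D=y\partial_x$, also written as a prime, so that $e^D$ is the shift $x\mapsto x+y$. Put
$$\phi=\tfrac12(\phi^++\phi^-),\qquad \chi=\tfrac12(\phi^+-\phi^-),\qquad \bar\alpha=\alpha+\chi,\qquad A=\bar\alpha'=yA_0+O(y^2).$$
The direction of a chord is $\bar\alpha+\phi$ at its initial point and $\bar\alpha-\phi$ at its final point. This fact, the equality $s^+=\tilde s^-$, and (\ref{chord}) for the chord from $x-y/2$ to $x+y/2$ give
\begin{gather}
\phi=\tanh(D/2)\,\bar\alpha+O(y^m),\qquad \sigma=-\gamma\tanh(D/2)\,r+O(y^{m+1}),\label{inv1}\\
\int_{-1/2}^{1/2}(e^{tD}q)\,\sin\big(\vartheta-e^{tD}\chi\big)\,dt=O(y^m),\qquad \vartheta=\big(e^{tD}-\sech(D/2)\big)\bar\alpha .\label{inv2}
\end{gather}
The leading terms in these three equations have orders $y$, $y^3$ and $y^2$, and the last equation determines $q$ up to a factor independent of $x$. So the errors have relative size $O(y^{m-2})$. The integrand of $\mathcal D$ is $O(y^5)$, and dropping the errors changes $\mathcal D$ by $O(y^{m+3})$. We drop them.

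Together with $\tan\phi^\pm=b/a^\pm$ and $r^2+b^2+\sigma^2=1$, equations (\ref{inv1}) express $\phi,\chi,\sigma,r$ as series of monomials in $A,A',A'',\dots$, with coefficients depending only on $\gamma$. We also allow negative powers of $A$. The \emph{weight} of a monomial is its degree plus its total number of derivatives. A monomial of weight $j$ is $O(y^j)$. The series $\chi$ has degree at least $3$, and
$$r=1-\tfrac12C^2\phi^2+(\text{degree}\ge4),\qquad
\cos\phi^+-\cos\phi^-=S^2\phi^2\tanh(D/2)\phi^2+(\text{degree}\ge6).$$
Degrees and numbers of derivatives in each of these expansions increase in steps of two.

\emph{Step 3: the terms of lowest degree.} To lowest degree, the sine in (\ref{inv2}) can be replaced by
$$\vartheta=At+A'\big(\tfrac{t^2}2+\tfrac18\big)+A''\tfrac{t^3}6+A'''\big(\tfrac{t^4}{24}-\tfrac5{384}\big)+A^{(4)}\tfrac{t^5}{120}+A^{(5)}\big(\tfrac{t^6}{720}+\tfrac{61}{46080}\big)+\cdots .$$
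Twelve times the integral is then
\begin{multline*}
q'A+2qA'+\tfrac1{40}\big(q'''A+4q''A'+q'A''-6qA'''\big)\\
+\tfrac1{13440}\big(3q^{(5)}A+18q^{(4)}A'+10q'''A''-80q''A'''+3q'A^{(4)}+214qA^{(5)}\big)+\cdots .
\end{multline*}
Write $P=A^2$, $U=A'/A$, $Y=A''/A$, and $q=\lambda(y)y^2h/P$. Here $h=1+O(y)$, and $\lambda(y)=\lambda+O(y)$ is a normalizing factor independent of $x$. Through weight $5$ the equation becomes
$$h'+\tfrac1{40}\big(h'''-2Uh''-(5Y-2U^2)h'-8Y'h\big)+\tfrac1{840}\big(13Y''+42UY'+15Y^2\big)'=0 .$$
For $h=Y/5$ the first bracket equals $\frac15(Y''-2UY'-\frac{11}2Y^2)'$, because $U'=Y-U^2$. Thus, through weight $4$,
$$h=1+\tfrac15Y-\tfrac{43}{2100}Y''-\tfrac1{25}UY'+\tfrac{27}{2800}Y^2 .$$
From $2\phi=A-A''/12+A^{(4)}/120-\cdots$ and $A^{(4)}/A=Y''+2UY'+Y^2$ we get
$$4\phi^2=P\big(1-\tfrac16Y+\tfrac1{144}Y^2+\tfrac1{60}(Y''+2UY'+Y^2)+\cdots\big).$$
Using also $P'''=4YP'+2Y'P$, we find
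\begin{align}
\frac{4q\phi^2}{\lambda(y)y^2}&=1+\tfrac1{30}Y-\tfrac2{525}Y''-\tfrac1{150}UY'-\tfrac1{12600}Y^2+\cdots,\label{factor1}\\
2\tanh(D/2)(4\phi^2)&=P'-\tfrac12P'Y-\tfrac13PY'+\cdots .\label{factor2}
\end{align}
The lowest degree part of $\mathcal D$ is $S^2\lambda(y)y^2/32$ times the integral of the product of these two series. The term $1$ of (\ref{factor1}) contributes nothing, since the left side of (\ref{factor2}) is a derivative. Neither does $YP'=(A'^2)'$. Put $\mathcal K=\oint P'Y^2dx$. Integration by parts gives
$$\oint PYY'dx=-\tfrac12\mathcal K,\qquad \oint Y''P'dx=3\mathcal K,\qquad \oint UY'P'dx=-2\mathcal K .$$
So the terms of weight $7$ contribute
$$\Big(-\tfrac6{525}+\tfrac2{150}-\tfrac1{12600}-\tfrac1{60}+\tfrac1{180}\Big)\mathcal K=-\tfrac{13}{1400}\,\mathcal K .$$

\emph{Step 4: the terms of higher degree.} Through weight $4$, these add to $h$ a constant multiple of $P$ and a function $h_+$ whose derivative is a combination of monomials of weight $5$ and degree $2$ or $4$. To the order considered, $h_+$ enters $\mathcal D$ only through $\oint h_+P'dx=-\oint Ph_+'dx$. Thus all the additional terms of weight at most $7$ in the normalized integrand are monomials of degree $4$ or $6$ with an odd number of derivatives. They are
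$$A^3A',\qquad A^5A',\qquad A^3A''',\qquad A^2A'A'',\qquad AA'^3 .$$
The first two integrate to zero, and the others to multiples of $\oint AA'^3dx$.

Since $\partial_x=A_0\partial_\alpha$ to leading order and $A_0\partial_\alpha A_0=\lambda^{2/3}f/2$, we have, up to $O(y^8)$,
$$\mathcal K=\tfrac14\lambda^2y^7\oint ff_\alpha^2\,d\alpha,\qquad \oint AA'^3dx=\tfrac18\lambda^2y^7\oint f^3d\alpha .$$
Altogether, for a constant $\kappa=\kappa(\gamma)$,
$$\mathcal D(y)=-\frac{13\,S^2\lambda^3}{179200}\,\mathcal X(\B)\,y^9+O(y^{10})+O(y^{m+3}).$$
Comparison with (\ref{Ddelta}) gives $\delta_m=0$ if $m<8$, and the stated formula if $m=8$.

\emph{Step 5: density.} For $\rho=1+\eta(\cos n\alpha+\sin2n\alpha)$, with $n\ge2$ and $\eta$ small,
$$\mathcal X=\tfrac{8\pi}9\,\eta^3n^3(n^2-\kappa)+O(\eta^4).$$
So $\mathcal X$ is not identically zero. The radii of curvature of ovals form a convex set, on which $\mathcal X$ is continuous, and real analytic along segments. Hence $\mathcal X\ne0$ on an open dense set.
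\end{proof}

\section{Measure invariance and normal coordinates}\label{measure}

We now pass from formal series to the actual map. Fix $N$, and truncate $K$ and $\delta$ so that $T\circ K-K\circ F=O(y^{N+1})$. Near the fixed circle introduce coordinates $(x,y,\zeta)$ by
$$(\hat x,\hat y,\sigma)=K(x,y)+\big(0,0,\mu(x,y)\zeta\big).$$
For $\mu=1$, the invariant measure is a constant times $y\,m(x,y,\zeta)\,dx\,dy\,d\zeta$, where $m$ is smooth and $m(x,0,0)=1$. We take $\mu=1/m(x,y,0)$. The invariant density on the surface $\zeta=0$ is then exactly $y$. Notice that $x$ and $y$ depend only on $\alpha$ and $b$, and that $y\asymp b$.

The next proposition is the counterpart of the coboundary relation of \cite{CFZ}.

\begin{proposition}\label{normal}
In these coordinates $T$ has the form
\begin{align*}
\tilde x&=x+y+O(y^N)+O(y\zeta),\\
\tilde y&=y+\delta(y)+O(y^N)+O(y^2\zeta),\\
\tilde\zeta&=-\Lambda(y)\zeta+O(y^N)+O(y\zeta^2),\qquad \Lambda(y)=\frac{y}{(y+\delta)(1+\partial_y\delta)} .
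\end{align*}
\end{proposition}
\begin{proof}
By (\ref{laz}), $\tilde x-x$ and $\tilde\zeta+\zeta$ are divisible by $y$, and $\tilde y-y$ is divisible by $y^2$. Taylor expansion in $\zeta$ gives the stated form, with $\Lambda$ replaced by the function $\Lambda_1(x,y)=-\partial_\zeta\tilde\zeta(x,y,0)$. On $\zeta=0$ the Jacobian determinant of $T$ is $-\Lambda_1(1+\partial_y\delta)+O(y^N)$. Invariance of the measure therefore says that
$$\Lambda_1\,(1+\partial_y\delta)\,\frac{y+\delta}{y}=1+O(y^N).\qedhere$$
\end{proof}

Thus the multiplier of the slip does not depend on $x$, and it exceeds $1$ in absolute value precisely when the bounces shrink. The longitudinal motion is handled by two further cohomological equations.

\begin{proposition}\label{cocycle}
There are smooth functions $W(x,y)\in\mathbb R^3$ and $G(x,y)\in\mathbb R$ such that, for every $w$,
\begin{equation}\label{W}
\big|\,|\tilde w-\tilde W|-|w-W|\,\big|\le \mathrm{const}\cdot g\,(y^N+y|\zeta|),
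\end{equation}
and such that $H=v\cdot w-G$ satisfies
\begin{equation}\label{H}
g^{-1}(\tilde H+H)=-(1+2\gamma^2)\rho A_0\,y\zeta\,\big(1+O(y)+O(\zeta)\big)+O(y^N).
\end{equation}
\end{proposition}
\begin{proof}
We take $W$ and $G$ proportional to $g$, so we may assume $g=1$. Let $E=\tilde{\mathcal R}(W-te)-\tilde W$. Then $\tilde w-\tilde W=\tilde{\mathcal R}(w-W)+E$, and it suffices for (\ref{W}) to bound $E$.

We first work on $\zeta=0$, where $\theta=yA_0+O(y^2)$. Suppose that the $p$ and $Z$ components of $E$ begin with $y^jE_1$ and $y^{j+1}E_2$. This holds for $j=0$ if $W=0$. By (\ref{long}), adding $y^j(p(x),Z(x))$ to $W$ changes these coefficients to
$$E_1-2p,\qquad E_2+A_0(iSZ-Cp)-\partial_xZ .$$
The first vanishes for a unique $p$. The second vanishes for a unique periodic $Z$, because $\oint SA_0\,dx=2\pi S\notin2\pi\mathbb Z$. After finitely many steps $E=O(y^N)$ on $\zeta=0$. On $y=0$ the function $E$ does not depend on $\zeta$. Hence $E=O(y^N)+O(y\zeta)$.

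Next solve $G\circ F+G=s^+t+O(y^N)$ on $\zeta=0$. At each order this prescribes twice the new coefficient of $G$, and $G=O(y)$. By (\ref{helicity}), $\tilde H+H=s^+t-\tilde G-G$. By Proposition \ref{normal}, $\tilde G$ differs from its value at $\zeta=0$ by $O(y^2\zeta)$. Finally, (\ref{as}) gives $\partial_\sigma\big(s^+/(a^+)^2\big)=-(1+2\gamma^2)/C$ at $b=\sigma=0$. With (\ref{theta}) and $2b=CA_0y+O(y^2)$ this yields (\ref{H}).
\end{proof}

\section{Bounded orbits in chiral cylinders}\label{bounded}

\begin{theorem}\label{main}
Let $\B$ be chiral of order $k$. There are $0<\epsilon_1<\epsilon$ and a continuous function $\sigma_*(\alpha,b)=O(b^3)$, defined for $0<b<\epsilon_1$, such that the following holds for all $g>0$ and all orbits with $b_0<\epsilon_1$.
\begin{enumerate}
\item Suppose the orbit starts in the inward sense with $\sigma_0=\sigma_*(\alpha_0,b_0)$. Then, whatever the value of $w_0$, all its collisions are $\epsilon$-close to rolling and its height is bounded for $t\ge0$. The bound on $|z(t)-z(0)|$ depends only on $\B,\gamma,g$ and $|w_0|$. Moreover $\sigma_n=O(b_n^3)$, and $b_n\asymp n^{-1/(k-1)}$ as $n\to\infty$.
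\item Every other orbit whose collisions are all $\epsilon$-close to rolling satisfies $z(t)\to-\infty$.
\end{enumerate}
By Theorem \ref{order8} this applies, with $k=8$, to an open dense set of ovals.
\end{theorem}

\begin{proof}
Since $c$ changes sign under reflection, it suffices to study counterclockwise orbits for both signs of $c$. Take $M=3k$ and $N=4k+1$ in Section \ref{measure}. Let $\mathcal U$ be the set of collisions $\epsilon$-close to rolling, with $\epsilon$ small. Put
$$\eta_n=(-1)^n\zeta_n,\qquad \omega_n=\eta_n/y_n^M,\qquad J_n=(-1)^nH_n,$$
and call the set $|\zeta|\le y^M$ the \emph{cusp}. We have $\Lambda=1+(k+1)cy^{k-1}+O(y^k)$. So Proposition \ref{normal} gives, in $\mathcal U$,
\begin{align}
y_{n+1}/y_n&=1-cy_n^{k-1}+O(y_n^k+y_n|\zeta_n|),\label{e1}\\
\omega_{n+1}&=\big(1+(M+k+1)cy_n^{k-1}\big)\omega_n+O(y_n^k)&&\text{if }|\omega_n|\le2,\label{e2}\\
\eta_{n+1}/\eta_n&=1+(k+1)cy_n^{k-1}+O(y_n^k+y_n|\zeta_n|)&&\text{if }|\omega_n|\ge1.\label{e3}
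\end{align}
By (\ref{H}), if $|\omega_n|\ge1$ then $J_{n+1}-J_n$ has the sign of $\eta_n$ and size comparable to $g\,y_n|\zeta_n|$.

An orbit that stays in $\mathcal U$ has $\sum y_n=\infty$. Otherwise (\ref{e1}) would keep $y_n$ bounded below, which is absurd. Such an orbit is thus defined for all $t\ge0$.

Suppose that it also stays outside the cusp from some time on. By (\ref{e3}) the sign of $\eta_n$ is then constant, so $J_n$ is eventually monotone. If $J_n$ is unbounded, then $|w_n|\to\infty$ and $z\to-\infty$. We conclude that such an orbit either falls or satisfies
\begin{equation}\label{sum}
\textstyle\sum_n y_n|\zeta_n|<\infty .
\end{equation}

\emph{The case $c<0$.} By (\ref{e2}), an orbit that enters the cusp remains in it while it is in $\mathcal U$. There $y_{n+1}\ge y_n+|c|y_n^k/2$, so the orbit leaves $\mathcal U$. An orbit that stays in $\mathcal U$ therefore never meets the cusp. By (\ref{e1}),
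$$\log(y_{n+1}/y_n)\ge\tfrac12|c|\,y_n^{k-1}-O(y_n|\zeta_n|).$$
If (\ref{sum}) held, $y_n$ would be bounded below, and hence would tend to infinity. So the orbit falls.

\emph{The case $c>0$: orbits outside the cusp.} If $1\le|\omega_n|\le2$, then (\ref{e2}) gives $\omega_{n+1}/\omega_n>1$. If $|\omega_n|>2$, then (\ref{e1}) and (\ref{e3}) give $\omega_{n+1}/\omega_n>1/2$. Thus once $|\omega_n|\ge1$, the later values keep the same sign and exceed $1$ in absolute value while the orbit is in $\mathcal U$.

Suppose such an orbit stays in $\mathcal U$ and satisfies (\ref{sum}). By (\ref{e3}), $\log(\eta_{n+1}/\eta_n)\ge-O(y_n|\zeta_n|)$, so $|\zeta_n|$ is bounded below. Then (\ref{sum}) contradicts $\sum y_n=\infty$. So the orbit falls.

\emph{Existence of orbits in the cusp.} In the cusp $y_{n+1}\le y_n-cy_n^k/2$. Hence, if $\epsilon_1$ is small, an orbit starting in the cusp with $b_0<\epsilon_1$ is in $\mathcal U$ up to and including its first exit from the cusp. Fix $\alpha_0$ and $b_0$, and let $\omega_0$ range over $[-1,1]$. Let $I_\pm$ be the set of $\omega_0$ for which $\pm\omega_n>1$ at some time $n$ before the orbit leaves $\mathcal U$. These sets are open. By what was just shown they are disjoint, and $\pm1\in I_\pm$. As the interval is connected, some $\omega_0$ belongs to neither, and its orbit stays in the cusp forever.

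\emph{Uniqueness.} Consider two orbits that stay in the cusp and have the same $(x_0,y_0)$. Denote their differences by $\Delta x,\Delta y,\Delta\zeta$, and let $y$ refer to the first orbit. We claim that at all times
\begin{equation}\label{cone}
|\Delta y|\le y^{-k}|\Delta\zeta|,\qquad |\Delta x|\le y^{-2k}|\Delta\zeta| .
\end{equation}
This holds initially. Whenever it holds, $|\Delta y|=O(y^{2k})$, provided the two values of $y$ are within a factor $2$ of each other; that proviso then persists at the next step, by (\ref{e1}). On the segment joining the two points, Proposition \ref{normal} gives
$$dT=\begin{pmatrix}1+O(y^M)&O(1)&O(1)\\ O(y^M)&1-kcy^{k-1}+O(y^k)&O(1)\\ O(y^M)&O(y^M)&-1-(k+1)cy^{k-1}+O(y^k)\end{pmatrix}.$$
As $M=3k$, it follows from (\ref{cone}) that
$$|\Delta\tilde\zeta|\ge|\Delta\zeta|,\qquad |\Delta\tilde y|\le y^{-k}\big(1+O(y^k)\big)|\Delta\zeta|,\qquad |\Delta\tilde x|\le y^{-2k}\big(1+O(y^k)\big)|\Delta\zeta| .$$
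Since $\tilde y^{-1}\ge y^{-1}(1+cy^{k-1}/2)$, condition (\ref{cone}) holds at the next step. Thus $|\Delta\zeta_n|$ is nondecreasing. It also tends to $0$, so the two orbits coincide.

Let $\sigma_*(\alpha_0,b_0)$ be the initial slip of this unique orbit. It is $O(b_0^3)$, and it is continuous because it is bounded and has a closed graph. Every other counterclockwise orbit with $b_0<\epsilon_1$ is at some time outside the cusp. This completes the proof of the second assertion.

\emph{Boundedness.} Along an orbit that stays in the cusp, $\sum y_n^k\le2y_0/c$. Summing (\ref{W}) gives
$$|w_n-W_n|=|w_0-W_0|+O(g\,y_0)\qquad\text{for all }n\ge0 .$$
So $w$ is bounded, and by Proposition \ref{basic} so is the height. Lastly, (\ref{e1}) shows that $y_n^{1-k}$ increases by $(k-1)c+o(1)$ at each step, which gives the rate of decay of $b_n$.
\end{proof}

\section{Balanced and symmetric cylinders}\label{balanced}

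When the drift series vanishes, the two senses of revolution behave alike to all orders.

\begin{theorem}
Let $\B$ be balanced and $L\ge1$ an integer. For every $\alpha_0$, every sufficiently small $b_0$ and either sense of revolution, there is a slip $\sigma_0=O(b_0^3)$ with the following property. During the first $b_0^{-L}$ collisions, $b_n\asymp b_0$, $\sigma_n=O(b_0^3)$, and $|z(t)-z(0)|$ is bounded by a constant depending only on $\B,\gamma,g,L$ and $|w_0|$.
\end{theorem}
\begin{proof}
Take $N=2L+2$ and $\zeta_0=0$. Here $\delta=0$ and $\Lambda=1$. As long as $y_0/2\le y_n\le2y_0$ and $|\zeta_n|\le y_0^{L+1}$, Propositions \ref{normal} and \ref{cocycle} show that one step changes $y$, $|\zeta|$ and $|w-W|$ by
$$O(y_0^{L+3}),\qquad O(y_0^{2L+2}),\qquad O(g\,y_0^{L+2}),$$
respectively. Both conditions therefore persist for $b_0^{-L}$ steps, during which $|w-W|$ changes by $O(g\,y_0^2)$. The oval $\B^*$ is also balanced, which takes care of the other sense.
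\end{proof}

With an axis of symmetry we can again reach infinite times, by using orbits of odd period. The parity matters, because a collision reverses the sign of $v\cdot w$.

\begin{theorem}
Suppose that $\B$ has an axis of symmetry. For every large odd integer $q$ and either sense of revolution, the transversal billiard has an orbit of period $q$ that goes once around the table, with $b_n\asymp1/q$ and $\sigma_n=O(q^{-2})$. Every motion of the ball that projects to this orbit has bounded height for all $t\in\mathbb R$, with a bound on $|z(t)-z(0)|$ that depends only on $\B,\gamma,g$ and $|w_0|$.
\end{theorem}
\begin{proof}
We may assume $\rho(-\alpha)=\rho(\alpha)$, so that $T^*=T$ in (\ref{reverse}). It suffices to treat counterclockwise orbits. Write $q=2m+1$, and start at $\xi_0=(0,\hat y_0,0)$ with $\pi/q\le\hat y_0\le3\pi/q$. Then $\mathcal G\xi_0=\xi_0$. By (\ref{laz}), for $0\le n\le q$,
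$$\hat y_n=\hat y_0+O(q^{-2}),\qquad \sigma_n=O(q^{-2}),\qquad \hat x_n=n\hat y_0+O(q^{-1}).$$
By the intermediate value theorem, $\hat x_m+\hat x_{m+1}=2\pi$ for some $\hat y_0$. The $m$th chord then joins two mirror image points, so it makes equal angles with the boundary at its ends. Hence $\xi_{m+1}=\mathcal G\xi_m=\xi_{-m}$, and the orbit has period $q$.

Over one period, $w$ is transformed by an affine isometry with linear part $\Pi=\mathcal R_q\cdots\mathcal R_1$. Its translation part has norm at most $g\sum t_n=O(g)$. By Proposition \ref{basic} and since $q$ is odd, $\Pi v_0=-v_0$. If $w_0\perp v_0$, then $\mathcal R_n\cdots\mathcal R_1w_0\perp v_n$ for all $n$, so these vectors have $p_n=O(1/q)|w_0|$. Equation (\ref{long}) with $g=0$ then gives
$$Z_q=e^{2\pi iS}Z_0+O(1/q)|w_0| .$$
As $0<S<1$, the inverse of $I-\Pi$ is bounded uniformly in $q$. So there is a periodic solution $w_n^*$ of the longitudinal equation, and it is $O(g)$. For any other solution, $|w_n-w_n^*|$ does not depend on $n\in\mathbb Z$.
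\end{proof}

We do not know whether there are balanced ovals without an axis of symmetry. If there are, the existence in their cylinders of orbits that stay near rolling and at bounded height for all time remains open.

\begin{thebibliography}{99}
\bibitem{BMK} A. V. Borisov, I. S. Mamaev, A. A. Kilin, \emph{The rolling motion of a ball on a surface. New integrals and hierarchy of dynamics}, Regul. Chaotic Dyn. 7 (2002); arXiv:nlin/0303024.
\bibitem{BG} D. S. Broomhead, E. Gutkin, \emph{The dynamics of billiards with no-slip collisions}, Physica D 67 (1993), 188--197.
\bibitem{CFL} X. Cabr\'e, E. Fontich, R. de la Llave, \emph{The parameterization method for invariant manifolds I}, Indiana Univ. Math. J. 52 (2003), 283--328.
\bibitem{CCCF} T. Chumley, S. Cook, C. Cox, R. Feres, \emph{Rolling and no-slip bouncing in cylinders}, J. Geom. Mech. 12 (2020), 53--84.
\bibitem{CF} C. Cox, R. Feres, \emph{Differential geometry of rigid bodies collisions and non-standard billiards}, Discrete Contin. Dyn. Syst. 36 (2016).
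\bibitem{CFH} C. Cox, R. Feres, Z. Hu, \emph{Nonholonomic billiards and bounded motion in cylinders}, arXiv:2602.12570.
\bibitem{CFZ} C. Cox, R. Feres, H.-K. Zhang, \emph{Stability of periodic orbits in no-slip billiards}, Nonlinearity 31 (2018), 4443--4471; arXiv:1612.03355.
\bibitem{CuF} C. Cuf\'i-Cabr\'e, E. Fontich, \emph{Invariant manifolds of maps and vector fields with nilpotent parabolic tori}, arXiv:2310.05630.
\bibitem{Garwin} R. L. Garwin, \emph{Kinematics of an ultraelastic rough ball}, Amer. J. Phys. 37 (1969), 88--92.
\bibitem{L} V. F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.
\bibitem{W} T. Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.
\end{thebibliography}

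\end{document}
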